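\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ra}{\rightarrow}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Stable bundles with 4 sections]{A short construction of stable bundles of rank 2 with 4 sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Lange and Newstead: there are curves of maximal Clifford index carrying stable bundles of rank 2 with 4 sections whose Clifford index is smaller than that of the curve by an arbitrarily large amount. One determinant identity replaces the case analysis of the earlier proofs. The argument reaches the lowest possible degree and needs no information about $(-2)$-curves or elliptic pencils.
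\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Mercat \cite{m}, as reformulated in \cite{ln}, predicted that the Clifford indices of a curve are the same in all ranks. Farkas and Ortega \cite{fo} disproved it in rank 2 using curves on K3-surfaces, and Lange and Newstead \cite{ln1} then showed that it fails by an arbitrarily large amount. The purpose of this note is to give a simpler proof of their theorem.

Let $C$ be a smooth irreducible projective curve of genus $g \geq 4$ over an algebraically closed field of characteristic 0. The Clifford index of a vector bundle $E$ of rank $n$ on $C$ is
$$
\gamma(E) := \frac{1}{n}\big(\deg E - 2(h^0(E) - n)\big).
$$
Following \cite{ln}, we write $\gamma'_n(C)$ for the least value of $\gamma(E)$ on semistable bundles of rank $n$ with $h^0(E) \geq 2n$ and $\deg E \leq n(g-1)$. The classical Clifford index is $\gamma_1 := \gamma'_1$. By Serre duality it is also the least value of $\gamma$ on line bundles with $h^0 \geq 2$ and $h^1 \geq 2$. One always has $0 \leq \gamma_1(C) \leq c$, where throughout the paper
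$$
c := \left[ \frac{g-1}{2} \right], \quad \mbox{so that} \quad 2c \leq g-1 \leq 2c+1.
$$

We prove the theorem in the following form.

\begin{theorem} \label{thm1.1}
For every $g \geq 12$ there is a curve $C$ of genus $g$ with $\gamma_1(C) = \left[ \frac{g-1}{2} \right]$ which carries, for each integer $s \geq -1$ with $g \geq 2s+14$, a stable bundle $E$ of rank $2$ and degree $g-s$ with $h^0(E) = 4$. Thus $\gamma(E) = \frac{g-s}{2} - 2$ and
$$
\gamma_1(C) - \gamma'_2(C) \geq \left[ \frac{g-1}{2} \right] - \frac{g-s}{2} + 2 > 0.
$$
Consequently $\gamma_1 - \gamma'_2$ is unbounded.
\end{theorem}

In particular the Brill-Noether locus $B(2,g-s,4)$ of $C$, consisting of the stable bundles of rank 2 and degree $g-s$ with $h^0 \geq 4$, is non-empty, although its expected dimension is $-4s-11$.

Theorem \ref{thm1.1} contains \cite[Theorem 1.1]{ln1}. There it is assumed that $g \geq \max\{4s+14,12\}$, which implies $g \geq 2s+14$, and also that the form $3m^2 + (g-s)mn + (g-1)n^2$ does not represent $-1$. Lange and Newstead later removed the second assumption and reached the optimal bound $g \geq 2s+14$, with a curve depending on $s$ and by a longer argument \cite[Theorem 3.3]{ln2}. So our contribution is the proof and not the statement.

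As in those papers, the main step is to find the Clifford index of certain curves on K3-surfaces.

\begin{theorem} \label{thm1.2}
Let $g \geq 11$ and $c+8 \leq d < 2g-2$. Then some smooth K3-surface $S \subset \PP^4$ of type $(2,3)$ contains a smooth irreducible curve $C$ of genus $g$ and degree $d$ with $\Pic(S) = H\ZZ \oplus C\ZZ$, where $H$ is the hyperplane class. Every such curve has $\gamma_1(C) = c$.
\end{theorem}

The proofs in \cite{ln1,ln2} follow the method of \cite{f,fo}. They show that $C$ is ample, exclude or classify the curves of self-intersection $0$ and $-2$, and then bound a quadratic function of two integers by separate estimates on several regions. The related calculations in \cite[Sections 3 and 4]{fo2} are divided into similar cases. We avoid all these steps by the following observation. If $\gamma_1(C) < c$, then $C \sim D + D'$ for two divisors which span a lattice of discriminant at most $(c+1)^2$ in absolute value. The discriminant of $\Pic(S)$ is more than a quarter of this, which leaves only the decomposition $C \sim H + (C-H)$. Comparing discriminants is a familiar device on K3-surfaces; Knutsen \cite[Section 4]{k} uses it to prove nefness and very ampleness.

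The passage from curves to bundles rests on ideas of Grzegorczyk, Mercat and Newstead. The link between quadrics in $\PP^4$ and bundles with 4 sections, and the proof of stability, come from \cite[Theorem 3.2]{gmn}. The equality $h^0 = 4$ in the lowest degree and the use of elementary transformations appear in \cite[Lemma 3.1 and Proposition 2.1]{gmn}. We give direct proofs of everything we need from there.

Theorem \ref{thm1.2} is proved in Section 2 and Theorem \ref{thm1.1} in Section 3. Beyond textbook facts we use only two general results, which also underlie the earlier proofs: Knutsen's existence theorem and the theorem of Green and Lazarsfeld. From now on, and in Theorem \ref{thm1.2}, the ground field is $\CC$. This suffices for Theorem \ref{thm1.1}, which for fixed $g$ asserts that a certain constructible set of tricanonical curves, defined over $\QQ$, is non-empty.

\section{Proof of Theorem 1.2}

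We first state the two results just mentioned. The first is part of \cite[Theorems 1.1 and 6.1]{k}.

\begin{theorem}[Knutsen] \label{thm2.1}
Let $d,g$ be positive integers with $d^2 > 12g$ and $(d,g) \neq (7,4)$. Then some smooth K3-surface $S \subset \PP^4$ of type $(2,3)$ contains a smooth irreducible curve $C$ of degree $d$ and genus $g$ with $\Pic(S) = H\ZZ \oplus C\ZZ$.
\end{theorem}

The second is the theorem of \cite{gl} in the form given to it by \cite[(2.3)]{ma} and \cite[Lemma 8.3]{k1}. The statement below can be found in \cite[proof of Proposition 2.1]{k2}.

\begin{theorem}[Green--Lazarsfeld] \label{thm2.2}
Let $C$ be a smooth irreducible curve of genus $g \geq 4$ on any projective K3-surface $S$. If $\gamma_1(C) < c$, then $C \sim D + D'$, where each of the divisors $D, D'$ on $S$ has $h^0 \geq 2$ and $h^1 = 0$, and
$$
\gamma_1(C) = D \cdot D' - 2.
$$
\end{theorem}

By Riemann-Roch these divisors satisfy $D^2 = 2h^0(D) - 4 \geq 0$ and likewise ${D'}^2 \geq 0$.

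\begin{proof}[Proof of Theorem \ref{thm1.2}]
Put $\Delta := d^2 - 12(g-1)$. Then
\begin{equation} \label{eq2.1}
\Delta \geq (c+8)^2 - 12(2c+1) = (c-4)^2 + 36.
\end{equation}
In particular $d^2 > 12g$, so $S$ and $C$ exist by Theorem \ref{thm2.1}. As $H^2 = 6$, $H \cdot C = d$ and $C^2 = 2g-2$, the intersection matrix of $H, C$ has determinant $-\Delta$.

Suppose that $\gamma_1(C) < c$, and take $D, D'$ as in Theorem \ref{thm2.2}, so that
\begin{equation} \label{eq2.2}
0 < D \cdot D' \leq c+1.
\end{equation}
Write $D \sim mH + nC$ and $D' \sim -mH + (1-n)C$ with $m,n \in \ZZ$. Interchanging $D$ and $D'$ if necessary, we may assume $m \geq 0$. The matrix of coefficients has determinant $m$, and therefore
\begin{equation} \label{eq2.3}
(D \cdot D')^2 - D^2 \, {D'}^2 = m^2 \Delta.
\end{equation}
Since $D^2 \, {D'}^2 \geq 0$, it follows from \eqref{eq2.1}--\eqref{eq2.3} that
$$
m \sqrt{\Delta} \leq D \cdot D' \leq (c-4) + 5 < 2\sqrt{\Delta}.
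$$
Thus $m \leq 1$, and so $0 \leq md < 2g-2$.

The numbers $D \cdot C = D^2 + D \cdot D'$ and $D' \cdot C = {D'}^2 + D \cdot D'$ are positive and have sum $2g-2$. Hence
$$
0 < md + n(2g-2) < 2g-2,
$$
which forces $n = 0$ and $m = 1$. But then $D \cdot D' = H \cdot (C-H) = d-6 \geq c+2$, contradicting \eqref{eq2.2}.
\end{proof}

\begin{rem}
For $d = g-s$ with $s \geq -1$ and $g \geq 4s+14$, it is also shown in \cite{ln1} that $S$ has no non-zero class of square $0$, that is, $\Delta$ is not a square. We do not need this, but it is quickly recovered. Put $e := d-6 \geq 3s+8$. Then $\Delta = e^2 - 12(s+2)$ lies strictly between $(e-2)^2$ and $e^2$, and it differs in parity from $(e-1)^2$.
\end{rem}

\section{Proof of Theorem 1.1}

Fix $g \geq 11$, so that $c \geq 5$. Let $C \subset S$ be as in Theorem \ref{thm1.2} with $d = c+8$, and put $L := H|_C$. For any line bundle $N$ on $C$,
\begin{equation} \label{eq3.1}
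h^0(N) \geq 2 \quad \Longrightarrow \quad \deg N \geq c+2.
\end{equation}
Indeed, either $\deg N \geq g \geq c+2$, or $c \leq \gamma(N) \leq \deg N - 2$. We shall construct bundles $E$ of rank 2 with the following property:
\begin{equation} \label{eq3.2}
\mbox{every quotient line bundle of $E$ has degree at least $c+2$.}
\end{equation}
Such a bundle is stable whenever $\deg E \leq 2c+3$.

\begin{lem} \label{lem3.1}
There is a bundle $E$ of rank $2$ on $C$ satisfying \eqref{eq3.2} with $\det E = L$ and $h^0(E) \geq 4$.
\end{lem}

\begin{proof}
The quadric containing $S$ has rank at least 4, since a line of singular points would meet the cubic in a singular point of $S$. In suitable coordinates its equation is therefore $x_0x_1 + x_2x_3 + \varepsilon x_4^2 = 0$ with $\varepsilon \in \{0,1\}$. This is the section of the Pl\"ucker quadric $x_0x_1 + x_2x_3 + x_4x_5 = 0$ in $\PP^5$ by the hyperplane $x_5 = \varepsilon x_4$. So $C$ lies in the Grassmannian of 2-dimensional subspaces of a 4-dimensional space $V$, and the universal sequence restricts to
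$$
0 \ra U \ra V \otimes \cO_C \ra E \ra 0, \qquad \det E = L.
$$

As $\deg C > \deg S$, the curve $C$ lies in no hyperplane of $\PP^4$, and hence in no plane. If a non-zero $v \in V$ gave the zero section of $E$, then every fibre of $U$ would contain $v$, and $C$ would lie in the plane $\PP(v \wedge V)$. So $h^0(E) \geq 4$. If $\cO_C$ were a quotient of $E$, then every fibre of $U$ would lie in the 3-dimensional kernel $W$ of the induced map $V \ra H^0(\cO_C)$, and $C$ would lie in the plane $\PP(\wedge^2 W)$. So every quotient line bundle of $E$ is generated and non-trivial, and thus has $h^0 \geq 2$. Now \eqref{eq3.1} gives \eqref{eq3.2}.
\end{proof}

\begin{lem} \label{lem3.2}
The bundle $E$ of Lemma \ref{lem3.1} has $h^0(E) = 4$.
\end{lem}

\begin{proof}
Suppose $h^0(E) \geq 5$. Then some non-zero section vanishes at two distinct points $p,q$. Let $N \subset E$ be the line subbundle containing this section, so that $E/N \simeq L \otimes N^*$ is a subsheaf of $L(-p-q)$. By \eqref{eq3.2} we have $\deg N \leq 6 < c+2$, so $h^0(N) = 1$ by \eqref{eq3.1}. Hence $h^0(L(-p-q)) \geq 4$, and $h^0(L) \geq 6$ because $L$ is very ample. It follows that $\gamma(L) \leq c-2$ and, by Riemann-Roch, that $h^1(L) \geq c-2 \geq 2$. This contradicts $\gamma_1(C) = c$.
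\end{proof}

\begin{lem} \label{lem3.3}
For every integer $k$ with $c+8 \leq k \leq 2c+3$ there is a stable bundle $E$ of rank $2$ and degree $k$ on $C$ with $h^0(E) = 4$.
\end{lem}

\begin{proof}
It suffices to find $E$ of degree $k$ satisfying \eqref{eq3.2} with $h^0(E) = 4$. We use induction on $k$, starting from Lemmas \ref{lem3.1} and \ref{lem3.2} for $k = c+8$.

Given such a bundle $E$ of degree $k \leq 2c+2$, we have
$$
h^0(K_C \otimes E^*) = h^1(E) = 2g+2-k > 0.
$$
So there are a point $p$ and a surjection $K_C \otimes E^* \ra \CC_p$ which is non-zero on global sections. Write its kernel as $K_C \otimes F^*$. Then $F$ is a bundle of rank 2 and degree $k+1$ containing $E$, and $h^1(F) = h^1(E) - 1$. By Riemann-Roch $h^0(F) = 4$. The image of $E$ in any quotient line bundle of $F$ is non-zero, so $F$ inherits \eqref{eq3.2} from $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
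The inequality $g \geq 2s+14$ gives $g-s \geq \frac{g}{2} + 7 > c+7$, and $s \geq -1$ gives $g-s \leq g+1 \leq 2c+3$. So Lemma \ref{lem3.3} provides a stable bundle $E$ of degree $g-s \leq 2g-2$ with $h^0(E) = 4$, and
$$
\gamma'_2(C) \leq \gamma(E) = \frac{g-s}{2} - 2 < c = \gamma_1(C).
$$
The bundle of degree $c+8$ gives $\gamma_1(C) - \gamma'_2(C) \geq \frac{c}{2} - 2$, which tends to infinity with $g$.
\end{proof}

\begin{rem}
For odd $g \geq 11$ we have $2c+3 = g+2$. So Lemma \ref{lem3.3} also covers the case $s = -2$ with $g$ odd, which is due to Farkas and Ortega \cite{fo}.
\end{rem}

\end{document}
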